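\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Positivity for polynomial recurrences of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D35; Secondary 11B37, 37F80}
\keywords{positivity problem, polynomial recurrence, undecidability, filled Julia set}

\begin{abstract}
It is undecidable whether all terms of a sequence of rational numbers
defined by a polynomial recurrence $u_{n+2}=P(u_n,u_{n+1})$ are positive,
even for one fixed $P$.
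Hence the positivity problem for polynomial maps is undecidable
in two coordinates over $\Q$ and in three coordinates over $\Z$.
The same construction gives a polynomial self-map of $\C^2$
with rational coefficients whose filled Julia set is compact and not computable.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

\begin{theorem}
\label{T:main}
The following problem is undecidable:
given $P \in \Q[x,y]$ and $u_0,u_1 \in \Q$,
determine whether every term of the sequence defined by
\begin{equation}
\label{E:recurrence}
u_{n+2}=P(u_n,u_{n+1}) \qquad (n \ge 0)
\end{equation}
is positive.
\end{theorem}
\noindent
The \defi{positivity problem in $d$ coordinates over $\Q$} takes as input
a polynomial map $\Q^d \to \Q^d$ and a point of $\Q^d$,
and asks whether the first coordinate is positive
along the whole forward orbit of the point.
The problem \defi{over $\Z$} is the case in which the coefficients
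and the point are integral.
A solution of~\eqref{E:recurrence} lists the first coordinates along an orbit of
\[
h_P(x,y):=(y,P(x,y)),
\]
so Theorem~\ref{T:main} concerns a special case of the problem in two coordinates.

Positivity for polynomial maps was recently shown to be undecidable in~\cite{Pos}.
The maps used there have a coordinate for every location of a universal machine,
and that paper asks how few coordinates suffice.
By Theorem~\ref{T:main}, two suffice over $\Q$.
The polynomial and the first term can also be held fixed.
Write $\N=\{0,1,2,\ldots\}$.

\begin{theorem}
\label{T:fixed}
Let $A \subseteq \N$ be computably enumerable.
Then there are $P \in \Q[x,y]$ and $\alpha,\beta,R \in \Q$ such that,
for each $m \in \N$, the solution of~\eqref{E:recurrence} with
$u_0=\alpha$ and $u_1=\beta+2^{-2^m}$ behaves as follows.
\begin{enumerate}
\item[(i)] If $m \notin A$, then $1<u_n<R$ for all $n$.
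\item[(ii)] If $m \in A$, then some $u_n$ is negative, and the sequence is unbounded.
\end{enumerate}
\end{theorem}
\noindent
Thus nonnegativity and boundedness are undecidable as well.
One more coordinate takes care of the denominators.

\begin{corollary}
\label{C:integers}
The positivity problem in three coordinates over $\Z$ is undecidable,
even for one fixed homogeneous polynomial map.
\end{corollary}

The \defi{filled Julia set} of a polynomial self-map of $\C^d$
is the set of points with bounded forward orbit.
A nonempty compact subset of $\C^d$ is \defi{computable}
if its distance from a given point of $\Q(i)^d$
can be computed to any requested accuracy.

\begin{corollary}
\label{C:julia}
For some $P \in \Q[x,y]$, the filled Julia set of $h_P \colon \C^2 \to \C^2$
is nonempty, compact, and not computable.
\end{corollary}

We simulate a machine with one counter that can be multiplied and divided
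by constants, as in the work of Minsky~\cite{Minsky} and Conway~\cite{Conway}.
The value $N$ of the counter is stored as a distance of about $2^{-N}$
from a line invariant under $h_P^2$.
Two such lines meet at a saddle point.
An orbit passing the saddle leaves one line and approaches the other,
and the two eigenvalues carry out a division and a multiplication.
The place where the orbit exits reveals the remainder and selects the next saddle.
The error made during a passage is bounded independently of its length,
and it is erased at the end of the following passage.

\begin{remark}
Positivity is decidable for \emph{linear} recurrences of order at most five~\cite{OW}.
The dimension in Corollary~\ref{C:julia} is optimal:
Braverman and Yampolsky~\cite{BY} proved that the filled Julia set
of a one-variable polynomial of degree at least two with computable coefficients
is computable.
\end{remark}

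\begin{remark}
Turing machines have long been simulated in the plane by smooth maps
and by piecewise affine maps~\cite{Moore,KCG},
and in dimensions one and two by analytic maps
built from trigonometric functions~\cite{KM}.
Error-correcting simulations by analytic maps appear in~\cite{GCB},
and are used in~\cite{GZ} to produce a noncomputable basin of attraction.
Bell~\cite{Bell} proved it undecidable whether the iterates of a fixed subvariety
of $\Aff^{19}$ under a fixed polynomial map meet a given subvariety.

Several of our ingredients are borrowed.
Counters are kept in exponents in~\cite{Pos}.
Directed graphs are realized by networks of saddles,
joined inside invariant subspaces, in~\cite{AP}.
Prescribing orbits by Runge approximation is a standard device
in complex dynamics; see~\cite{EL}.
\end{remark}

\begin{remark}
We do not know whether positivity is decidable
in one coordinate over $\Q$, or in two coordinates over $\Z$.
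Our argument also leaves open the Skolem problem for polynomial maps,
raised in~\cite{Pos}, in which one asks whether a coordinate is ever exactly zero.
\end{remark}

\section{Machines with one counter}\label{S:machines}

A \defi{machine} consists of a positive integer $q$, a finite set $S$ of states,
a positive integer $p_s$ for each $s \in S$, and elements
\[
\sigma(s,r) \in S \cup \{*\}, \qquad c(s,r) \in \N
\qquad (s \in S,\ 0 \le r<q),
\]
where $*$ is a symbol not in $S$.
A \defi{configuration} is a pair $(s,N) \in S \times \N$.
To make a step from $(s,N)$, write $N=qk+r$ with $0 \le r<q$.
If $\sigma(s,r)=*$, the machine halts.
Otherwise it moves to the configuration
\[
\bigl(\sigma(s,r),\ p_s k+c(s,r)\bigr).
\]
For $s,t \in S$, write $t \to s$ if $s=\sigma(t,r)$ for some $r$.
Call the machine \defi{oriented} if $t \to s$ and $s \to t$ never hold together.
In particular, an oriented machine has no state $s$ with $s \to s$.

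\begin{lemma}
\label{L:machine}
For each computably enumerable $A \subseteq \N$,
there is an oriented machine with states $t_0 \to s_0$
such that the run from $(s_0,2^m)$ halts exactly when $m \in A$.
\end{lemma}

\begin{proof}
There is a program with finitely many registers $R_1,\ldots,R_\ell$,
taking values in $\N$,
that halts from the initial values $(m,0,\ldots,0)$ exactly when $m \in A$
\cite[Chapters 11 and 14]{Minsky}.
Each instruction increments a register, decrements a register,
branches according to whether a register is zero, or stops.
We may assume that only nonzero registers are ever decremented.

Let $\pi_1=2,\pi_2,\ldots,\pi_\ell$ be distinct primes,
let $q=\pi_1\cdots\pi_\ell$,
and represent the registers by $N=\prod_i \pi_i^{R_i}$.
Take the instructions as states.
If $N=qk+r$, then $R_i \ne 0$ if and only if $\pi_i \mid r$.
So the instruction following $s$ depends only on $s$ and $r$; call it $\sigma(s,r)$.
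For a stop instruction, put $\sigma(s,r)=*$.
Define
\[
\bigl(p_s,c(s,r)\bigr)=
\begin{cases}
(\pi_i q,\ \pi_i r) & \text{if $s$ increments $R_i$,}\\
(q/\pi_i,\ \lfloor r/\pi_i \rfloor) & \text{if $s$ decrements $R_i$,}\\
(q,\ r) & \text{otherwise.}
\end{cases}
\]
This machine follows the program step by step.
Add one state, all of whose transitions lead to the first instruction,
so that the first instruction has a predecessor.
Finally, replace $S$ by $S \times \Z/3\Z$
and let every transition add $1$ to the second component.
The result is oriented.
\end{proof}

\section{Polynomials prescribed on a union of discs}\label{S:discs}

Fix an oriented machine, and identify $S$ with a set of positive multiples of $4$.
Put
\[
R:=2+\max S, \qquad \rho:=\tfrac54\, 2^{-q}, \qquad \eps:=\tfrac{1}{1000}.
\]
For $s \in S$ and $0 \le r<q$, define closed discs in $\C$ by
\[
D_s:=\{z : |z-s| \le \rho\}, \qquad
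E_{s,r}:=\{z : |z-s-2^{-r}| \le \tfrac14\, 2^{-r}\}.
\]
On $E_{s,r}$ we have $\frac34 2^{-r} \le |z-s| \le \frac54 2^{-r}$.
Since $\frac58<\frac34$, and distinct states differ by at least $4$,
all these discs are pairwise disjoint.
Let $\Omega$ be their union.
Every $z \in \Omega$ satisfies $\operatorname{Re} z>1$ and $|z|<R$.

We first describe the function $\Phi \colon \Omega \times \Omega \to \C$
that we would like to use in~\eqref{E:recurrence}.
Whenever $t \to s$ and $0 \le r<q$, put
\begin{align*}
\text{(a)}\quad \Phi(x,y)&:=s+2^{-p_s}(x-s) && \text{on } D_s \times D_t,\\
\text{(b)}\quad \Phi(x,y)&:=t+2^{q}(x-t) && \text{on } D_t \times D_s,\\
\text{(c)}\quad \Phi(x,y)&:=s+2^{-c(s,r)}(x-s) && \text{on } D_s \times E_{t,r},\\
\text{(d)}\quad \Phi(x,y)&:=
\begin{cases}
\sigma(s,r)+2^{-q} & \text{if } \sigma(s,r) \in S,\\
-3R & \text{if } \sigma(s,r)=*
\end{cases}
&& \text{on } E_{t,r} \times D_s.
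\end{align*}
Because the machine is oriented, no product of discs is listed twice.
On the remaining products, put $\Phi(x,y):=x$.

Call $P \in \Q[x,y]$ a \defi{model} of the machine
if it satisfies the following conditions.
\begin{enumerate}
\item[(M1)]
On each product of type (a), (b), or (c), write $\Phi=z+\mu(x-z)$,
where $z \in S$ is the center of the first disc. Then
\[
P(x,y)=z+\mu(x-z)\bigl(1+\delta(x,y)\bigr)
\]
for a polynomial $\delta$ with $|\delta|<\eps$ on that product.
\item[(M2)]
For products of type (a) or (b),
this $\delta$ vanishes at the center of the product.
\item[(M3)]
On each product of type (d), we have $|P-\Phi|<2^{-q}\eps$.
\end{enumerate}

\begin{lemma}
\label{L:model}
Every oriented machine has a model.
\end{lemma}

\begin{proof}
Let $\omega(x):=\prod_{s \in S}(x-s)$, and consider
\[
\Psi(x,y):=\frac{\Phi(x,y)-x}{\omega(x)}.
\]
On each product of two discs,
$\Psi$ is a rational function of $x$ with rational coefficients.
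It has no pole there.
Indeed, $\omega$ has no zero on any $E_{s,r}$,
its only zero on $D_s$ is the simple zero $s$,
and $\Phi(s,y)=s$ for all $y \in \Omega$.

The complement of $\Omega$ is connected.
By Runge's theorem~\cite[Theorem~13.7]{Rudin},
every function holomorphic near $\Omega$
is a uniform limit on $\Omega$ of polynomials.
Now $\Psi$ is a finite sum of products $\psi(x)\chi(y)$ of such functions,
with $\chi$ the indicator function of one disc.
So $\Psi$ is a uniform limit on $\Omega \times \Omega$ of polynomials $G_j \in \C[x,y]$.
Since the discs have real centers and
$\Psi(\bar x,\bar y)=\overline{\Psi(x,y)}$,
we may replace the coefficients of $G_j$ by their real parts,
and then by nearby rational numbers.
Add to $G_j$ the Lagrange interpolating polynomial of $\Psi-G_j$
on the grid $S \times S$.
This correction has bounded degree, and its coefficients are rational and tend to $0$.
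Hence there are $G \in \Q[x,y]$ that agree with $\Psi$ on $S \times S$
and are arbitrarily close to $\Psi$ on $\Omega \times \Omega$.

For such a $G$, let $P:=x+\omega(x)G(x,y)$.
Then $P-\Phi=\omega(x)(G-\Psi)$ on $\Omega \times \Omega$.
For $z \in S$, the polynomial $P-z$ is divisible by $x-z$,
so the equation in (M1) defines a polynomial $\delta$.
On the product in question,
\[
\delta=\frac{\omega(x)}{\mu(x-z)}\,(G-\Psi).
\]
This gives (M2).
Conditions (M1) and (M3) hold once $G$ is close enough to $\Psi$.
\end{proof}

\section{Passing a saddle}\label{S:saddle}

Here we show that a model simulates its machine, and deduce Theorem~\ref{T:main}.
Let $P$ be a model.
If $t \to s$, then $(s,t)$ is a fixed point of $h_P^2$
with eigenvalues $2^{-p_s}$ and $2^q$.
One step of the machine will correspond to one passage near such a point.

For $s \in S$, $N \in \N$, and $\eta>0$, let
\[
B(s,N;\eta):=\{s+2^{-N}e^{\theta} : \theta \in \C,\ |\theta| \le \eta\}.
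\]
Since $e^{1/5}-1<\frac14$, every $z \in B(s,N;\frac15)$ satisfies
\begin{equation}
\label{E:location}
|z-s| \le 2^{q-N}\rho, \qquad
z \in D_s \text{ if } N \ge q, \qquad
z \in E_{s,N} \text{ if } N<q.
\end{equation}
We will use the inequality $|\log(1+\delta)| \le 2|\delta|$,
valid for $|\delta| \le \frac12$.
It shows that in (M1) we always have $|\log(1+\delta)| \le 2\eps$.
On a product $D_z \times D_w$ of type (a) or (b), we can do better.
By (M2) and the Schwarz lemma on complex lines through $(z,w)$,
\begin{equation}
\label{E:schwarz}
\bigl|\log\bigl(1+\delta(x,y)\bigr)\bigr|
\le 2\eps\,\frac{|x-z|+|y-w|}{\rho}.
\end{equation}

Say that $(a,b) \in \C^2$ \defi{encodes} the configuration $(s,N)$ if
\[
a \in B\bigl(s,q;\tfrac1{20}\bigr)
\quad\text{and}\quad
b \in B\bigl(t,N;\tfrac1{10}\bigr)
\quad\text{for some $t$ with $t \to s$.}
\]

\begin{lemma}
\label{L:step}
Let $(u_n)$ be a complex solution of~\eqref{E:recurrence}.
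Suppose that $(u_n,u_{n+1})$ encodes $(s,N)$, and write $N=qk+r$ with $0 \le r<q$.
Then $u_n,u_{n+1},\ldots,u_{n+2k+2}$ lie in $\Omega$. Moreover:
\begin{enumerate}
\item[(i)] If $\sigma(s,r)=*$, then $|u_{n+2k+3}+3R|<1$.
\item[(ii)] Otherwise $(u_{n+2k+3},u_{n+2k+4})$ encodes
the configuration following $(s,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be as in the definition of encoding.
Put $a_j:=u_{n+2j}$ and $b_j:=u_{n+2j+1}$, so that
\[
a_{j+1}=P(a_j,b_j), \qquad b_{j+1}=P(b_j,a_{j+1}).
\]
For $0 \le j \le k$, let
\[
\eta_j:=2\eps \sum_{i=0}^{j-1}\bigl(2^{-i}+2^{-(k-1-i)}\bigr).
\]
Then $\eta_j \le 8\eps$, however large $k$ is.
We claim that for $0 \le j \le k$,
\begin{equation}
\label{E:induction}
a_j \in B\bigl(s,\,q+p_s j;\,\tfrac1{20}+\eta_j\bigr), \qquad
b_j \in B\bigl(t,\,N-qj;\,\tfrac1{10}+\eta_j\bigr).
\end{equation}
Every tolerance in this proof is less than $\frac15$,
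so \eqref{E:location} applies throughout.

For $j=0$, the claim is the hypothesis.
Assume it for some $j<k$.
We have $p_s j \ge j$ and $N-qj-q \ge k-1-j \ge 0$, so \eqref{E:location} gives
\[
|a_j-s| \le 2^{-j}\rho, \qquad |b_j-t| \le 2^{-(k-1-j)}\rho.
\]
Thus $(a_j,b_j)$ lies in the product $D_s \times D_t$ of type (a).
By (M1) and~\eqref{E:schwarz},
\[
a_{j+1}-s=2^{-p_s}(a_j-s)e^{\theta}
\quad\text{with } |\theta| \le \eta_{j+1}-\eta_j.
\]
This proves the claim for $a_{j+1}$, and in particular $|a_{j+1}-s| \le 2^{-j}\rho$.
So $(b_j,a_{j+1})$ lies in the product $D_t \times D_s$ of type (b),
and in the same way
\[
b_{j+1}-t=2^{q}(b_j-t)e^{\theta'}
\quad\text{with } |\theta'| \le \eta_{j+1}-\eta_j.
\]
This establishes~\eqref{E:induction}.

At $j=k$ we find that $a_k \in D_s$ and $b_k \in E_{t,r}$.
Let $N':=p_s k+c(s,r)$. Condition (M1) for type (c) gives
\[
a_{k+1} \in B\bigl(s,\,q+N';\,\tfrac1{20}+10\eps\bigr) \subseteq D_s.
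\]
All the terms from $u_n$ to $a_{k+1}=u_{n+2k+2}$ have now been located in $\Omega$.
The pair $(b_k,a_{k+1})$ lies in the product $E_{t,r} \times D_s$ of type (d).
If $\sigma(s,r)=*$, then (M3) yields~(i).

Otherwise let $s':=\sigma(s,r)$.
By (M3), we have $b_{k+1} \in B(s',q;2\eps) \subseteq D_{s'}$.
Since $s \to s'$, the product $D_s \times D_{s'}$ containing $(a_{k+1},b_{k+1})$
is of type (b). Hence
\[
a_{k+2} \in B\bigl(s,\,N';\,\tfrac1{20}+12\eps\bigr).
\]
As $2\eps<\frac1{20}$ and $\frac1{20}+12\eps<\frac1{10}$,
the pair $(b_{k+1},a_{k+2})=(u_{n+2k+3},u_{n+2k+4})$ encodes $(s',N')$.
\end{proof}

Induction along the run of the machine gives the following.

\begin{corollary}
\label{C:simulation}
Let $(u_n)$ be a complex solution of~\eqref{E:recurrence}
such that $(u_0,u_1)$ encodes $(s,N)$.
If the run from $(s,N)$ never halts, then $u_n \in \Omega$ for all $n$.
If it halts, then $|u_n+3R|<1$ for some $n$.
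\end{corollary}

Now let $A \subseteq \N$ be computably enumerable.
Take the machine of Lemma~\ref{L:machine}, and let $P$ be any model of it.
Put $\alpha:=s_0+2^{-q}$ and $\beta:=t_0$.
The rational point
\[
z_m:=\bigl(\alpha,\ \beta+2^{-2^m}\bigr)
\]
encodes $(s_0,2^m)$.
By Corollary~\ref{C:simulation}, the solution with $(u_0,u_1)=z_m$
stays in the interval $(1,R)$ if $m \notin A$,
and has a negative term if $m \in A$.
Choosing $A$ to be undecidable, we obtain Theorem~\ref{T:main}.

\section{Making the halting orbits unbounded}\label{S:escape}

Of Theorem~\ref{T:fixed}, only the unboundedness in (ii) remains.
For this we choose the model with more care.

\begin{lemma}
\label{L:escape}
Every oriented machine has a model $P$ such that
each bounded complex solution of~\eqref{E:recurrence}
satisfies $\sup_n |u_n|<2R$.
\end{lemma}

\begin{proof}
Let $P_0$ be a model, let $\omega(x)=\prod_{s \in S}(x-s)$ as before,
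and for $M \in \N$ put
\[
P:=P_0+\omega(x)^2(x/R)^M.
\]
The added term changes each polynomial $\delta$ in (M1) by
\[
\frac{\omega(x)^2}{\mu(x-z)}\,(x/R)^M,
\]
which is a polynomial vanishing at $x=z$.
So (M2) is preserved.
Also $(x/R)^M \to 0$ uniformly on $\Omega$,
and (M1) and (M3) are strict inequalities on compact sets.
Therefore $P$ is a model for all large $M$.

Choose $C \ge R$ and $d \ge 1$ such that $|P_0(x,y)| \le C(T/R)^d$
whenever $T \ge 2R$ and $|x|,|y| \le T$.
Take $M>d$ so large that $P$ is a model and $2^{M-d}>2C$.
Suppose that a bounded solution has $T:=\sup_n |u_n| \ge 2R$.
If $|u_n| \ge R$, then $|\omega(u_n)| \ge 1$, so
\[
|u_n/R|^M \le |u_{n+2}|+|P_0(u_n,u_{n+1})| \le T+C(T/R)^d \le 2C(T/R)^d.
\]
Taking the supremum over these $n$ gives $(T/R)^{M-d} \le 2C$.
This is impossible, since $T/R \ge 2$.
\end{proof}

Use this model in the construction at the end of Section~\ref{S:saddle}.
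If $m \in A$, then some term has absolute value greater than $3R-1>2R$,
so the sequence is unbounded.
Theorem~\ref{T:fixed} follows.

\section{Integer maps and filled Julia sets}\label{S:corollaries}

Fix an undecidable computably enumerable set $A$,
and keep $P$ and the points $z_m$ from the proof of Theorem~\ref{T:fixed}.

\begin{proof}[Proof of Corollary~\ref{C:integers}]
Let $e \ge 1$ be the total degree of $P$,
and let $L$ be a positive integer with $LP \in \Z[x,y]$.
The map
\[
(X,Y,Z) \longmapsto \bigl(LYZ^{e-1},\ LZ^{e}P(X/Z,Y/Z),\ LZ^{e}\bigr)
\]
is given by forms of degree $e$ with integer coefficients.
It preserves the condition $Z>0$, and it acts on $(X/Z,Y/Z)$ as $h_P$.
Given $m$, let $(u_0,u_1)=z_m$
and start from the integer point $2^{q+2^m}(u_0,u_1,1)$.
The first coordinate of the $n$th iterate has the sign of $u_n$.
So it is positive for all $n$ exactly when $m \notin A$.
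\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:julia}]
Let $K$ be the filled Julia set of $h_P$.
By Lemma~\ref{L:escape}, $K$ consists of the points whose orbits
stay in the closed bidisc of radius $2R$ about the origin.
Hence $K$ is compact.
If $m \notin A$, then $z_m \in K$; in particular, $K$ is nonempty.

Let $r_m:=2^{-q-2^m}/40$.
The inequality $|\log(1+\delta)| \le 2|\delta|$ shows that
every point of $\C^2$ within distance $r_m$ of $z_m$ encodes $(s_0,2^m)$.
If $m \in A$, then none of these points is in $K$,
by Corollary~\ref{C:simulation} and Lemma~\ref{L:escape}.
So the distance from $z_m$ to $K$ is $0$ for $m \notin A$,
and is at least $r_m$ for $m \in A$.
An algorithm computing this distance to within $r_m/3$ would decide $A$.
\end{proof}

\begin{thebibliography}{GCB08}

\bibitem[AP13]{AP}
P.~Ashwin and C.~Postlethwaite,
\emph{On designing heteroclinic networks from graphs},
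Phys.\ D \textbf{265} (2013), 26--39.

\bibitem[Bel26]{Bell}
J.~Bell,
\emph{An undecidable problem in dynamics},
preprint, 2026, arXiv:2610.22123.

\bibitem[BY08]{BY}
M.~Braverman and M.~Yampolsky,
\emph{Computability of Julia sets},
Mosc.\ Math.\ J. \textbf{8} (2008), 185--231.

\bibitem[Con72]{Conway}
J.~H.~Conway,
\emph{Unpredictable iterations},
Proceedings of the Number Theory Conference (Boulder, 1972),
Univ.\ Colorado, 1972, 49--52.

\bibitem[EL87]{EL}
A.~Eremenko and M.~Lyubich,
\emph{Examples of entire functions with pathological dynamics},
J. London Math.\ Soc.\ (2) \textbf{36} (1987), 458--468.

\bibitem[GCB08]{GCB}
D.~S.~Gra\c{c}a, M.~L.~Campagnolo, and J.~Buescu,
\emph{Computability with polynomial differential equations},
Adv.\ in Appl.\ Math.\ \textbf{40} (2008), 330--349.

\bibitem[GZ15]{GZ}
D.~S.~Gra\c{c}a and N.~Zhong,
\emph{An analytic system with a computable hyperbolic sink
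whose basin of attraction is non-computable},
Theory Comput.\ Syst.\ \textbf{57} (2015), 478--520.

\bibitem[KCG94]{KCG}
P.~Koiran, M.~Cosnard, and M.~Garzon,
\emph{Computability with low-dimensional dynamical systems},
Theoret.\ Comput.\ Sci.\ \textbf{132} (1994), 113--128.

\bibitem[KM99]{KM}
P.~Koiran and C.~Moore,
\emph{Closed-form analytic maps in one and two dimensions
can simulate universal Turing machines},
Theoret.\ Comput.\ Sci.\ \textbf{210} (1999), 217--223.

\bibitem[Min67]{Minsky}
M.~L.~Minsky,
\emph{Computation: finite and infinite machines},
Prentice-Hall, 1967.

\bibitem[Moo90]{Moore}
C.~Moore,
\emph{Unpredictability and undecidability in dynamical systems},
Phys.\ Rev.\ Lett.\ \textbf{64} (1990), 2354--2357.

\bibitem[OW14]{OW}
J.~Ouaknine and J.~Worrell,
\emph{Positivity problems for low-order linear recurrence sequences},
Proceedings of the 25th ACM--SIAM Symposium on Discrete Algorithms, 2014, 366--379.

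\bibitem[Pos26]{Pos}
\emph{Positivity is undecidable for polynomial maps},
preprint, 2026, arXiv:2612.22225.

\bibitem[Rud87]{Rudin}
W.~Rudin,
\emph{Real and complex analysis},
3rd ed., McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
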